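\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thintro}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\newtheorem{question}{Question}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\si{\mathfrak{S}}
\def\frakM{\mathfrak{M}}
\def\frakN{\mathfrak{N}}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}}
\def\Br{\mathrm{Br}}
\def\Cris{\mathrm{Cris}}
\def\Kum{\mathrm{Kum}}
\def\brac#1{\langle #1 \rangle}

\title{The exact range of full faithfulness\\ for torsion crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

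\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field of absolute ramification index $e$, and let $G_\infty$ be the absolute Galois group of a Kummer tower $\bigcup_s K(\pi^{1/p^s})$. We prove that restriction to $G_\infty$ is fully faithful on torsion crystalline representations with Hodge--Tate weights in $[0,r]$ if and only if $e(r-1)<p-1$. This answers a question of Ozeki. We also measure the defect beyond this range. For representations killed by $p$, when $K$ is finite over $\Q_p$, we find the exact level of the tower at which all morphisms become equivariant. For $r=2$ we find the exact exponent of the defect.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $p$ be any prime, $k$ a perfect field of characteristic $p$, and $W=W(k)$. We consider a totally ramified extension $K$ of $W[1/p]$ of finite degree $e$, with ring of integers $\O_K$ and absolute Galois group $G_K$. Choose a uniformizer $\pi=\pi_0$ and successive $p$-th roots $\pi_1,\pi_2,\ldots$ of it. We write $G_s\subset G_K$ for the stabilizer of $\pi_s$, and $G_\infty=\bigcap_s G_s$. For an integer $r\geq0$, let $\Cris^r$ be the category of finite $\Z_p[G_K]$-modules of the form $L/L'$, where $L'\subset L$ are stable lattices in a crystalline representation with Hodge--Tate weights in $[0,r]$. The cyclotomic character has weight $1$.

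Kisin \cite{kisin} proved that a $G_\infty$-equivariant map between crystalline representations is always $G_K$-equivariant. For objects of $\Cris^r$ the answer depends on $r$. It is positive for $r=1$, by Breuil \cite{breuil} when $p>2$ and by Kim, Lau and Liu \cite{kim,lau,liu} when $p=2$. Ozeki \cite{ozeki1} obtained a positive answer for $er<p-1$. He asked for a necessary and sufficient condition, and whether it is $e(r-1)<p-1$. In \cite{ozeki2} he showed, for odd $p$, that this inequality is sufficient. He also showed that it is necessary when $k$ is finite and one of the integers $e$ and $p-1$ divides the other. Our first theorem settles the question for all $K$.

\begin{thintro}
\label{theo:range}
Restriction to $G_\infty$ is fully faithful on $\Cris^r$ if and only if $e(r-1)<p-1$.
\end{thintro}

Outside this range, one can ask for equivariance under some $G_s$. By \cite{ozeki2}, a $G_\infty$-equivariant map between objects of $\Cris^r$ killed by $p^n$ is $G_{s+n-1}$-equivariant as soon as $er<p^se+p-1$. We replace the term $p-1$ by $p^s(p-1)$, and show that for $n=1$ no further improvement is possible.

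\begin{thintro}
\label{theo:level}
Let $s\geq0$ and $n\geq1$.
\begin{itemize}
\item[(i)] If $er<p^s(e+p-1)$, every $G_\infty$-equivariant map between objects of $\Cris^r$ killed by $p^n$ is $G_{s+n-1}$-equivariant.
\item[(ii)] If $er\geq p^s(e+p-1)$ and $k$ is finite, there is a $G_\infty$-equivariant map between objects of $\Cris^r$ killed by $p$ which is not $G_s$-equivariant.
\end{itemize}
\end{thintro}

For $K=\Q_p$ and $n=1$, the exact condition is thus $r<p^{s+1}$, while the earlier sufficient condition was $r<p^s+p-1$.

The first weight in which full faithfulness can fail is $r=2$. There we determine the exponent of the defect, with no restriction on the torsion.

\begin{thintro}
\label{theo:two}
Let $c_K$ be the least integer $c\geq0$ such that $e<p^c(p-1)$. For all $T_1,T_2$ in $\Cris^2$, the group $\Hom_{G_\infty}(T_1,T_2)/\Hom_{G_K}(T_1,T_2)$ is killed by $p^{c_K}$. For suitable $T_1,T_2$, it contains an element of order $p^{c_K}$.
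\end{thintro}

The paper is organized as follows. Section \ref{sec:setting} recalls Breuil--Kisin modules and proves a congruence for the action of $G_s$ on them. Section \ref{sec:models} proves the positive parts of the three theorems at once, using a sum and an intersection of such modules. This includes a short proof of the known half of theorem \ref{theo:range}. In section \ref{sec:connected} we build the counterexamples, by lifting extensions after an unramified base change. Section \ref{sec:two} completes the case $r=2$, and the last section lists what remains open.

\section{Setting and first estimates}
\label{sec:setting}

\subsection{Breuil--Kisin modules}

Let $C^\flat$ be the tilt of the completed algebraic closure of $K$, let $R$ be its ring of integers, and put $A=W(R)$. The sequence $(\pi_s)$ defines $\pi^\flat\in R$. We normalize the valuation $v$ of $C^\flat$ by $v(\pi^\flat)=1$. Put $u=[\pi^\flat]$ and $\si=W[[u]]\subset A$. The Frobenius $\phi$ is bijective on $A$ and preserves $\si$. Let $E=E(u)$ be the Eisenstein polynomial of $\pi$. It generates the kernel of Fontaine's map $\theta$, so the ideal $EA$ is stable under $G_K$. For $m\geq0$ we put
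$$P_m=E\,\phi(E)\cdots\phi^{m-1}(E).$$

Fix $\varepsilon\in R$ given by a compatible system of primitive $p^s$-th roots of unity, and put $\mu=[\varepsilon]-1$ and $\mu_1=\phi^{-1}(\mu)$. Recall that
\begin{equation}
\label{eq:mu}
\mu A=\mu_1EA,\qquad\text{hence}\qquad \phi^m(\mu_1)A=\mu_1P_mA .
\end{equation}
Define $a:G_K\to\Z_p$ by $g(\pi^\flat)=\varepsilon^{a(g)}\pi^\flat$. If $\chi$ is the cyclotomic character, then $a(gg')=a(g)+\chi(g)a(g')$, and $G_s=a^{-1}(p^s\Z_p)$. Finally, put
$$\kappa=1+\frac e{p-1}.$$
This is the valuation of the reduction of $u\mu_1$ modulo $p$.

The ring $A$ is a $\delta$-ring, with $\delta(x)=(\phi(x)-x^p)/p$. Let $\si^{(2)}$ be the self-product of the prism $(\si,E)$ in the absolute prismatic site of $\O_K$. It is obtained from $W[[u,w]]$ by adjoining $z=(w-u)/E(u)$ in $\delta$-rings and completing. In particular, the $W$-subalgebra generated by $u$ and the $\delta^i(z)$, $i\geq0$, is dense in it for the $(p,u)$-adic topology. Each $g\in G_K$ gives a $W$-linear map of $\delta$-rings
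$$\alpha_g:\si^{(2)}\to A,\qquad u\mapsto u,\quad w\mapsto g(u),\quad z\mapsto z_g=\frac{u\,([\varepsilon]^{a(g)}-1)}{E}.$$

For a lattice $L$, we let $G_K$ act diagonally on $L\otimes_{\Z_p}W(C^\flat)$ and we let $\phi$ act on the second factor. The notation $\brac{\cdot}$ stands for the $\si$-span. We use the following result of Kisin \cite{kisin} and Bhatt--Scholze \cite{bs}; see also Du--Liu \cite{dl}.

\begin{theo}
\label{theo:bk}
Let $L$ be a stable lattice of rank $d$ in a crystalline representation with weights in $[-r,0]$. There is a $W(C^\flat)$-basis of $L\otimes W(C^\flat)$ whose $\si$-span $\frakM$ has the following properties:
\begin{itemize}
\item[(i)] $E^r\frakM\subset\brac{\phi(\frakM)}\subset\frakM$;
\item[(ii)] the $p$-adic completion of $\frakM[1/u]$ is the \'etale $\phi$-module that Fontaine \cite{fontaine} attaches to $L|_{G_\infty}$;
\item[(iii)] there is $X\in\mathrm{GL}_d(\si^{(2)})$ such that each $g\in G_K$ has matrix $\alpha_g(X)$ in this basis.
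\end{itemize}
\end{theo}

\noindent
The matrix $X$ is the descent datum of the prismatic $F$-crystal of $L$.

\subsection{The action of $G_s$}

For $\gamma>0$, let $\fraka_\gamma\subset R$ be the ideal of elements of valuation at least $\gamma$. Let $W(\fraka_\gamma)$ be the kernel of $A\to W(R/\fraka_\gamma)$. This ideal is stable under $\delta$. It consists of the sums $\sum_i p^i[x_i]$ with $p^iv(x_i)\geq\gamma$ for all $i$.

\begin{lemma}
\label{lem:witt}
If $t\geq 0$ and $g\in G_t$, then $z_g\in W(\fraka_{p^t\kappa})$.
\end{lemma}

\begin{proof}
Since $p^t$ divides $a(g)$, the element $z_g$ is a multiple of $uy$, where $y=\phi^t(\mu)/E$. Write $y=\sum_ip^i[y_i]$. We must show that $p^i(1+v(y_i))\geq p^t\kappa$ for all $i$.

For $\lambda>0$, consider the Gauss valuation $v_\lambda(\sum p^i[x_i])=\inf_i(v(x_i)+i\lambda)$ on $A$. As $E\equiv u^e\pmod p$, we have $v_\lambda(\phi^j(E))\geq\min(\lambda,ep^j)$ for all $j\in\Z$. By (\ref{eq:mu}), for every $N\geq 0$ the element $y$ is divisible by the product of the $\phi^j(E)$ with $-N\leq j\leq t$ and $j\neq0$. Therefore
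$$v(y_i)+i\lambda\ \geq\ \sum_{j\leq t}\min(\lambda,ep^j)-\min(\lambda,e).$$
Take $\lambda=ep^{t-i}$. The sum is then $i\lambda+ep^{t-i+1}/(p-1)$. With $l=\min(i,t)$, we obtain
$$p^i(1+v(y_i))\ \geq\ p^i+\frac{ep^{t+1}}{p-1}-ep^l\ \geq\ \frac{ep^{t+1}}{p-1}-(e-1)p^t\ =\ p^t\kappa.\qedhere$$
\end{proof}

\begin{prop}
\label{prop:congruence}
Keep the notation of theorem \ref{theo:bk}, and view $\frakM_n=\frakM/p^n\frakM$ inside $L\otimes W_n(C^\flat)$. The inclusion $(g-1)\frakM_n\subset yA\,\frakM_n$ holds in each of the following cases:
\begin{itemize}
\item[(a)] $g\in G_K$ and $y=u\mu_1$;
\item[(b)] $g\in G_{s+n-1}$ and $y=[x]$, where $x\in R$ has valuation $p^s\kappa$.
\end{itemize}
\end{prop}

\begin{proof}
Let $J\subset A$ be a $\delta$-stable ideal containing $z_g$, such that $J+p^nA$ contains a power of $u$. The maps $\alpha_g$ and $\alpha_1$ agree on $W[u]$, and both send every $\delta^i(z)$ into $J$. By density they agree modulo $J+p^nA$. Hence $\alpha_g(X)$ is congruent to $\alpha_1(X)$, which is the identity matrix. Moreover $g(u)-u=Ez_g\in J$, so $g$ acts trivially on $\si$ modulo $J+p^nA$. It follows that $(g-1)\frakM_n\subset J\frakM_n$.

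In case (a), take $J=u\mu_1A$. It contains $z_g$ and is stable under $\phi$, by (\ref{eq:mu}). Since $u\mu_1$ is nonzero modulo $p$, the ring $A/J$ has no $p$-torsion, so $J$ is stable under $\delta$. For the same reason $u\mu_1$ is invertible in $W_n(C^\flat)=W_n(R)[1/u]$, so $J+p^nA$ contains a power of $u$.

In case (b), take $J=W(\fraka_\gamma)$ with $\gamma=p^{s+n-1}\kappa$. It contains a power of $u$, and it contains $z_g$ by lemma \ref{lem:witt}. If $\sum p^i[x_i]\in J$, then $v(x_i)\geq p^s\kappa$ for $i<n$. Thus $J\subset[x]A+p^nA$.
\end{proof}

\noindent
{\it Remark.} Case (a) is the well-known congruence satisfied by crystalline lattices (see \cite{gls} and \cite{ozeki2}). Case (b) is the source of the gain in theorem \ref{theo:level}.

\section{A construction on pairs of modules}
\label{sec:models}

Let $f:T_1\to T_2$ be a $G_\infty$-equivariant map between objects of $\Cris^r$ killed by $p^n$. For $g\in G_K$ we want to bound the order of
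$$h_g=gfg^{-1}-f\in\Hom(T_1,T_2).$$
A module $L/L'$ killed by $p^n$ is a quotient of $L/p^nL$ and a submodule of $p^{-n}L'/L'$. Composing $f$ with such a surjection and such an injection does not change the order of $h_g$. Neither does a Tate twist. So we assume in this section that $T_i=L_i/p^nL_i$, with $L_i$ crystalline with weights in $[-r,0]$.

\subsection{Sum and intersection}

For $i=1,2$, we now write $\frakM_i\subset T_i\otimes W(C^\flat)$ for the reduction modulo $p^n$ of the module attached to $L_i$ by theorem \ref{theo:bk}. Extend $f$ and $h_g$ by $W(C^\flat)$-linearity. They commute with $\phi$. By functoriality of \'etale $\phi$-modules, $f$ maps $\frakM_1[1/u]$ to $\frakM_2[1/u]$, but it need not map $\frakM_1$ to $\frakM_2$. We therefore put
$$\frakN_1=\frakM_1\cap f^{-1}(\frakM_2),\qquad \frakN_2=\frakM_2+f(\frakM_1).$$
Caruso and Liu showed that sums and intersections preserve the height of torsion modules \cite[\S3.2]{cl}. The next lemma is the form of their observation that we need.

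\begin{lemma}
\label{lem:supinf}
We have $E^r\frakN_1\subset\brac{\phi(\frakN_1)}$ and $\phi(\frakN_2)\subset\frakN_2$. Moreover, there is an integer $N$ such that $u^N\frakM_1\subset\frakN_1$ and $\frakN_2\subset u^{-N}\frakM_2$.
\end{lemma}

\begin{proof}
The linearized Frobenius of $\frakM_i[1/u]$ is bijective, and $\phi:\si\to\si$ is flat. Hence the operation $\frakN\mapsto\brac{\phi(\frakN)}$ on submodules of the $\frakM_i[1/u]$ commutes with finite intersections and with inverse image under $f$. If $x\in\frakN_1$, then $E^rx\in\brac{\phi(\frakM_1)}$ and $f(E^rx)\in\brac{\phi(\frakM_2)}$. So $E^rx\in\brac{\phi(\frakN_1)}$. The second inclusion is clear. For the last assertion, choose $N$ with $u^Nf(\frakM_1)\subset\frakM_2$.
\end{proof}

\begin{prop}
\label{prop:key}
Let $g\in G_K$, and let $y\in A\setminus pA$ satisfy $(g-1)\frakM_i\subset yA\,\frakM_i$ for $i=1,2$. Suppose that $h_g$ has order $p^c$ with $c\geq1$. Then there is an integer $b\geq 0$ such that, in $W_c(R)$,
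\begin{equation}
\label{eq:key}
\phi^m(y)\ \text{ divides }\ u^bP_m^r\qquad\text{for all }m\geq0.
\end{equation}
In particular $er\geq(p-1)\,v(y\bmod p)$.
\end{prop}

\begin{proof}
Put $M_1=A\,g(\frakN_1)$ and $M_2=A\,\frakN_2$. If $x\in\frakN_1$, then $x\in\frakM_1$ and $f(x)\in\frakM_2$, so
$$h_g(gx)=(g-1)f(x)-f((g-1)x)\ \in\ yA\,\frakM_2+yA\,f(\frakM_1).$$
Thus $h_g(M_1)\subset yM_2$.

The element $g$ commutes with $\phi$ and preserves $EA$. So lemma \ref{lem:supinf} gives $E^rM_1\subset\phi(M_1)$, and by induction $P_m^rM_1\subset\phi^m(M_1)$. Since $h_g$ commutes with $\phi$ and $M_2$ is stable under $\phi$, we get
$$P_m^r\,h_g(M_1)\ \subset\ \phi^m(y)\,M_2\ \subset\ \phi^m(y)\,u^{-N}A\,\frakM_2 .$$

The module $M_1$ spans $T_1\otimes W(C^\flat)$ over $W(C^\flat)$, so it contains an element whose image under $h_g$ has order $p^c$. In a basis of $\frakM_2$, some coordinate of this image has the form $p^{n-c}\eta$ with $\eta\in W(C^\flat)^\times$. The last inclusion shows that $u^NP_m^r\eta/\phi^m(y)$ lies in $W_c(R)$ after reduction modulo $p^c$. Choose $N'\geq 0$ with $u^{N'}\eta^{-1}\in W_c(R)$. Then (\ref{eq:key}) holds with $b=N+N'$.

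Modulo $p$, relation (\ref{eq:key}) reads $p^m\,v(y\bmod p)\leq b+er\,\frac{p^m-1}{p-1}$. Letting $m$ tend to infinity gives the last assertion.
\end{proof}

\subsection{Consequences}

\begin{cor}
\label{cor:positive}
If $e(r-1)<p-1$, then $f$ is $G_K$-equivariant. If $er<p^s(e+p-1)$, then $f$ is $G_{s+n-1}$-equivariant.
\end{cor}

\begin{proof}
Suppose $h_g\neq0$. Proposition \ref{prop:key} and case (a) of proposition \ref{prop:congruence} give $er\geq(p-1)\kappa=e+p-1$. If moreover $g\in G_{s+n-1}$, case (b) gives $er\geq p^s(e+p-1)$.
\end{proof}

\begin{cor}
\label{cor:two}
If $r=2$, then $p^{c_K}f$ is $G_K$-equivariant.
\end{cor}

\begin{proof}
Suppose that $h_g$ has order $p^c$ with $c\geq1$. Apply (\ref{eq:key}) with $y=u\mu_1$. By (\ref{eq:mu}), the element $\phi^m(y)$ is a multiple of $u^{p^m}P_m$. Since $P_m$ is not a zero divisor in $W_c(R)$, we find that $u^{p^m}$ divides $u^bP_m$ in $W_c(R)$. The same then holds in $\si/p^c$, because $W_c(R)\cap(\si/p^c)[1/u]=\si/p^c$.

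Each $\phi^j(E)$ is an Eisenstein polynomial of degree $ep^j$. So for $m\geq c$ the Newton polygon of $P_m$ has a vertex at $(d,c-1)$, where $d=e\,(p^{m-c+1}-1)/(p-1)$. The coefficient of $u^d$ in $P_m$ is therefore nonzero modulo $p^c$, which forces $d+b\geq p^m$. Letting $m$ tend to infinity, we get $e\geq p^{c-1}(p-1)$. This means $c\leq c_K$.
\end{proof}

\section{Connected lattices}
\label{sec:connected}

We now turn to counterexamples. Write $I\subset G_K$ for the inertia group. Slopes always refer to the covariant functor $D_{\mathrm{cris}}$, so that $\Q_p(1)$ has slope $-1$.

\subsection{Definition and basic properties}

\begin{deftn}
A stable lattice in a crystalline representation is \emph{connected} if all its Hodge--Tate weights are $\geq0$ and all its slopes are $<0$.
\end{deftn}

The Tate module of a connected $p$-divisible group over $\O_K$ is connected. So is a tensor product of connected lattices, and so is a crystalline lattice which is an extension of connected ones. If $\Lambda$ is connected, its module of coinvariants $\Lambda_I$ is finite, because an unramified representation has slope $0$.

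\begin{lemma}
\label{lem:raynaud}
Let $\calG$ be a connected finite flat commutative group scheme over $\O_K$. Then $\calG(\bar K)$ is a quotient of a connected lattice with weights in $[0,1]$.
\end{lemma}

\begin{proof}
By a theorem of Raynaud \cite[3.1.1]{bbm}, $\calG$ embeds in a $p$-divisible group, hence in a connected one, say $\calH$. Then $\calG(\bar K)$ is the cokernel of $T_p(\calH)\to T_p(\calH/\calG)$, and $\calH/\calG$ is connected.
\end{proof}

The category $\Cris^r$ is stable under subobjects and quotients. Membership can also be tested after an unramified base change.

\begin{lemma}
\label{lem:descent}
Let $T$ be a finite $\Z_p[G_K]$-module and $K'/K$ a finite unramified extension. If $T|_{G_{K'}}$ is a quotient of a crystalline $G_{K'}$-lattice with weights in $[0,r]$, then $T\in\Cris^r$.
\end{lemma}

\begin{proof}
Induction along an unramified extension preserves crystalline representations and their sets of weights. Moreover $T$ is a quotient of $\Ind_{K'}^K(T|_{G_{K'}})$.
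\end{proof}

\subsection{Lifting extensions}

For finite $k$, the next lemma is a consequence of Tate duality. We give a proof that works for every perfect $k$.

\begin{lemma}
\label{lem:h2}
For a finite $\Z_p[G_K]$-module $T$, put $T^\natural=(T(-1)_I)(1)$. Then the map $H^2(K,T)\to H^2(K,T^\natural)$ is bijective.
\end{lemma}

\begin{proof}
Both $I$ and $G_K/I$ have $p$-cohomological dimension at most $1$. So $H^3(K,-)$ vanishes, and both sides are right exact in $T$. A module killed by $p^m$ has a presentation by finite sums of modules $\Ind_F^K\mu_{p^m}$, with $F/K$ finite. It is therefore enough to treat such a module.

Let $F_0$ be the maximal unramified subextension of $F/K$. Then $T^\natural=\Ind_{F_0}^K\mu_{p^m}$, and Shapiro's lemma identifies our map with the corestriction $\Br(F)[p^m]\to\Br(F_0)[p^m]$. The common residue field $k_F$ is perfect, so its Brauer group has no $p$-torsion. By Witt's theorem \cite[XII, \S3]{serre}, cup product with any uniformizer identifies each of the two groups with $H^1(k_F,\Z/p^m)$. The norm of a uniformizer of $F$ is a uniformizer of $F_0$, and the projection formula concludes.
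\end{proof}

\begin{prop}
\label{prop:lift}
Let $\Lambda$ be a lattice such that $\Lambda(-1)$ is connected.
\begin{itemize}
\item[(i)] Every extension of a trivial $\Q_p$-representation by $\Lambda[1/p]$ is crystalline.
\item[(ii)] Let $T$ be a finite quotient of $\Lambda$ and $\xi\in H^1(K,T)$. There is a finite unramified extension $K'/K$ such that the restriction of $\xi$ lifts to $H^1(K',\Lambda)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The argument is standard. The weights of $V=\Lambda[1/p]$ are $\geq1$, so $H^1(K,B_{\mathrm{dR}}^+\otimes V)=0$ by Tate's theorem. Hence the extension is de Rham, and so potentially semi-stable \cite{berger}. Inertia acts on its $D_{\mathrm{pst}}$ unipotently and through a finite group, hence trivially. The extension is thus semi-stable. Its monodromy operator vanishes on $D_{\mathrm{cris}}(V)$ and takes values in the part of slope $-1$ of $D_{\mathrm{cris}}(V)$. This part is zero, since all slopes of $V$ are $<-1$.

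(ii) Let $\Lambda'$ be the kernel of $\Lambda\to T$. The obstruction to lifting $\xi$ lies in the continuous cohomology group $H^2(K,\Lambda')$. Choose $N$ such that $p^N$ kills the finite group $\Lambda'(-1)_I$. Then $(\Lambda'/p^j)^\natural$ does not depend on $j\geq N$.

Let $K'/K$ be finite unramified. By lemma \ref{lem:h2}, the transition maps between the groups $H^2(K',\Lambda'/p^j)$ are bijective for $j\geq N$. The image of $H^1(K',\Lambda'/p^{m+j})$ in $H^1(K',\Lambda'/p^m)$ is the kernel of the boundary map to $H^2(K',\Lambda'/p^j)$. So it does not depend on $j\geq N$, and the system of the $H^1$ satisfies the Mittag-Leffler condition. It follows that
$$H^2(K',\Lambda')\xrightarrow{\ \sim\ }H^2(K',\Lambda'/p^N).$$
The direct limit over $K'$ of the right-hand side is $H^2(I,\Lambda'/p^N)=0$. Hence the obstruction vanishes over some $K'$.
\end{proof}

\subsection{The Kummer extension}

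Let $\Kum_n$ be the extension of $\Z/p^n$ by $\Z/p^n(1)$ defined by the Kummer class of $\pi$. It has a basis $(x_0,x_1)$ with
$$g(x_0)=x_0+a(g)x_1,\qquad g(x_1)=\chi(g)x_1.$$
The map $f_n:\Z/p^n\to\Kum_n$, $1\mapsto x_0$, is $G_\infty$-equivariant. The map $p^{n-1}f_n$ is not $G_K$-equivariant, because $a(g)$ is a unit for $g\notin G_1$.

\begin{prop}
\label{prop:kummer}
If the trivial module $\Z/p^n$ is a quotient of a connected lattice $\Lambda_0$ with weights in $[0,r-1]$, then $\Kum_n\in\Cris^r$.
\end{prop}

\begin{proof}
Apply proposition \ref{prop:lift} to the surjection $\Lambda_0(1)\to\Z/p^n(1)$ and to the class of $\pi$. Over a finite unramified extension of $K$, we obtain a crystalline extension of $\Z_p$ by $\Lambda_0(1)$ which surjects onto $\Kum_n$. Its weights lie in $[0,r]$. We conclude by lemma \ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo:range}]
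The condition is sufficient by corollary \ref{cor:positive}. Assume now $e(r-1)\geq p-1$. Then we can write $p-1=b_1+\cdots+b_l$ with $1\leq l\leq r-1$ and $1\leq b_i\leq e$. By \cite{to}, there is a group scheme $\calG_i$ of order $p$ over $\O_K$ with equation $X^p=\pi^{b_i}X$. It is connected, since $b_i\geq1$. The group $G_K$ acts on its points by $\vartheta^{b_i}$, where $\vartheta:G_K\to\F_p^\times$ is the Kummer character of $\pi^{1/(p-1)}$.

Let $\Lambda_0$ be the tensor product of the lattices that lemma \ref{lem:raynaud} attaches to the $\calG_i$. It is connected, its weights lie in $[0,r-1]$, and it surjects onto $\F_p(\vartheta^{p-1})=\F_p$. So $\Kum_1\in\Cris^r$ by proposition \ref{prop:kummer}, and $f_1$ shows that restriction is not full.
\end{proof}

\begin{cor}
Let $q\in\O_K$ have positive valuation prime to $p$. The $p$-torsion of the Tate curve of parameter $q$ belongs to $\Cris^r$ if and only if $r\geq1+\frac{p-1}e$.
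\end{cor}

\begin{proof}
In $K^\times/K^{\times p}$, the line spanned by $q$ contains a uniformizer, which we may take as $\pi$. The module in question is then isomorphic to $\Kum_1$. We have just seen that it lies in $\Cris^r$ if the inequality holds. If the inequality fails, it does not, by corollary \ref{cor:positive} applied to $f_1$.
\end{proof}

\subsection{Higher levels}

In this subsection $k$ is finite. Put $m=p^s$ and assume $er\geq m(e+p-1)$. Let $G_K$ act on $U=\F_p[t]/(t^{m+1})$ by
$$g\cdot Q(t)=(1+t)^{a(g)}\,Q\big((1+t)^{\chi(g)}-1\big).$$
This is an action because $a$ is a cocycle. It preserves each $t^jU$, and it is given by $\chi^j$ on $t^jU/t^{j+1}U$. The vector $1$ is fixed by $G_\infty$. If $g\in G_s\setminus G_{s+1}$, then $a(g)=ma'$ with $a'\in\Z_p^\times$, so $g\cdot1=1+a't^m\neq1$. Hence the map $\F_p\to U$, $1\mapsto1$, is $G_\infty$-equivariant and not $G_s$-equivariant.

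Together with corollary \ref{cor:positive}, the next proposition therefore proves theorem \ref{theo:level}. Lifting by successive extensions of crystalline characters is a familiar method (see for instance \cite{ghls}). Here the obstructions are removed by proposition \ref{prop:lift}.

\begin{prop}
The module $U$ belongs to $\Cris^r$.
\end{prop}

\begin{proof}
Let $\O$ be the ring of integers of a Galois closure of $K/\Q_p$, and $\F$ its residue field. Let $\rho:G_K\to\O_K^\times$ be a Lubin--Tate character. For a nonzero family $(b_\sigma)$ of nonnegative integers indexed by the embeddings $\sigma:\O_K\to\O$, consider the character
$$\psi=\prod_\sigma(\sigma\circ\rho)^{b_\sigma}.$$
As a $\Z_p$-lattice, $\O(\psi)$ is crystalline and its weights are the $b_\sigma$. It is connected, because the Lubin--Tate group is. Each embedding $k\to\F$ is induced by exactly $e$ of the $\sigma$. If the $b_\sigma$ have sum $p-1$ on each of these packets, then $\psi$ reduces to $N_{k/\F_p}(\bar\rho)^{p-1}=1$.

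In each packet, distribute $m(p-1)$ units in cyclic order among the $e$ embeddings, in $m$ successive batches of $p-1$ units. This gives families $b^{(1)},\ldots,b^{(m)}$ as above, with
$$b^{(1)}_\sigma+\cdots+b^{(m)}_\sigma\ \leq\ \Big\lceil\frac{m(p-1)}e\Big\rceil\ \leq\ r-m\qquad\text{for all }\sigma.$$
Let $\psi_1,\ldots,\psi_m$ be the corresponding characters, and put $\chi_j=\chi^j\psi_1\cdots\psi_j$ for $0\leq j\leq m$. Then $\chi_j$ has the same reduction as $\chi^j$, and its weights lie in $[0,r]$. Moreover $\O(\chi_i\chi_j^{-1})(-1)$ is connected whenever $i>j$.

We show by descending induction on $j$ that, over a finite unramified extension of $K$, the module $t^jU\otimes\F$ is the reduction of a crystalline $\O$-lattice $\Lambda_j$ which is a successive extension of $\O(\chi_j),\ldots,\O(\chi_m)$. Take $\Lambda_m=\O(\chi_m)$. Given $\Lambda_{j+1}$, put $\Lambda=\Lambda_{j+1}(\chi_j^{-1})$. Then $\Lambda(-1)$ is connected. The twist of $t^jU\otimes\F$ by $\chi^{-j}$ is an extension of $\F$ by $\Lambda\otimes_\O\F$. By proposition \ref{prop:lift}, after a further finite unramified extension, it lifts to a crystalline $\O$-linear extension of $\O$ by $\Lambda$. The twist of this lift by $\chi_j$ is the required $\Lambda_j$.

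The weights of $\Lambda_0$ lie in $[0,r]$. By lemma \ref{lem:descent}, $U\otimes\F$ belongs to $\Cris^r$, and so does its submodule $U$.
\end{proof}

\section{The case $r=2$}
\label{sec:two}

The field $k$ is again an arbitrary perfect field.

\subsection{A connected model of $\Z/p^n$}

We use the classification of finite flat group schemes, due to Kisin \cite{kisin} for $p>2$ and to Kim, Lau and Liu \cite{kim,lau,liu} for $p=2$. Commutative finite flat group schemes of $p$-power order over $\O_K$ are anti-equivalent to finitely generated $\si$-modules $\frakN$ which are killed by a power of $p$, have no $u$-torsion, and carry a Frobenius with $E\frakN\subset\brac{\phi(\frakN)}$. The $G_\infty$-module of points is the Pontryagin dual of the representation attached to $\frakN[1/u]$. \'Etale group schemes correspond to modules with $\brac{\phi(\frakN)}=\frakN$.

\begin{prop}
\label{prop:model}
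Let $n\geq1$. If $e\geq p^{n-1}(p-1)$, the constant group $\Z/p^n$ over $K$ has a connected finite flat model over $\O_K$.
\end{prop}

\begin{proof}
Put $\si_n=\si/p^n$ and consider the ideal
$$\frakb=\{x\in\si_n\ :\ P_mx\in u^{p^m}\si_n\text{ for all }m\geq0\}.$$
The condition for $m=0$ gives $\frakb\subset u\si_n$. The identity $P_{m+1}=E\,\phi(P_m)$ shows that $\phi(\frakb)\subset\frakb$. Let $x\in\frakb$, and write $Ex=\sum_{i=0}^{p-1}u^i\phi(x_i)$ with $x_i\in\si_n$. Then
$$\sum_{i=0}^{p-1}u^i\phi(P_mx_i)=P_{m+1}x\ \in\ u^{p^{m+1}}\si_n ,$$
so $P_mx_i\in u^{p^m}\si_n$ for all $i$ and $m$. Thus $x_i\in\frakb$, which proves $E\frakb\subset\brac{\phi(\frakb)}$.

Next, $\phi^j(E)\in(p,u^{ep^j})$. So for $m\geq n-1$, the image of $P_m$ in $\si_n$ is divisible by $u^d$, where
$$d=e\,\frac{p^{m-n+1}-1}{p-1}\ \geq\ p^m-e .$$
For $m<n-1$ we have $p^m\leq e$. Hence $u^e\in\frakb$, and $\frakb[1/u]=\si_n[1/u]$.

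Let $\calG$ be the group scheme attached to $\frakb$. Then $\calG(\bar K)$ is isomorphic to $\Z/p^n$ as a $G_\infty$-module. Both modules lie in $\Cris^1$ by Raynaud's embedding theorem, so they are isomorphic as $G_K$-modules by corollary \ref{cor:positive}. Finally, a submodule $\frakN\subset u\si_n$ with $\brac{\phi(\frakN)}=\frakN$ lies in $u^{p^m}\si_n$ for all $m$, so it is zero. Therefore $\calG$ has no nontrivial \'etale quotient.
\end{proof}

\subsection{The exponent of the defect}

\begin{proof}[Proof of theorem \ref{theo:two}]
The first assertion is corollary \ref{cor:two}. For the second, we may assume that $n=c_K$ is positive. Then $e\geq p^{n-1}(p-1)$. By proposition \ref{prop:model} and lemma \ref{lem:raynaud}, the module $\Z/p^n$ is a quotient of a connected lattice with weights in $[0,1]$. So $\Kum_n\in\Cris^2$ by proposition \ref{prop:kummer}, and the class of $f_n$ has order $p^n$.
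\end{proof}

\noindent
{\it Remark.} The integer $c_K$ equals $\lfloor\log_p\frac{pe}{p-1}\rfloor$. The same integer appears in Bondarko's theorem \cite{bondarko} on extending morphisms between generic fibres of finite flat group schemes.

\section{Remaining questions}

Theorems \ref{theo:range} and \ref{theo:two} hold for every $K$. Our proof of theorem \ref{theo:level} (ii) uses Lubin--Tate characters, and so needs a finite residue field. Only the case $s=0$ is proved here in general.

\begin{question}
Does theorem \ref{theo:level} (ii) hold for every perfect field $k$ when $s\geq1$?
\end{question}

We do not claim that theorem \ref{theo:level} (i) is optimal for $n\geq2$. Theorem \ref{theo:range} shows that it is not when $s=0$. In the other direction, let $c(K,h)$ be the supremum of the integers $n\geq 0$ such that $\Z/p^n$ is a quotient of a connected lattice with weights in $[0,h]$. By proposition \ref{prop:kummer}, an integer which kills the defect on all of $\Cris^r$ is divisible by $p^{c(K,r-1)}$. Section \ref{sec:two} shows that this bound is exact for $r=2$.

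\begin{question}
For $r\geq3$, is $\Hom_{G_\infty}(T_1,T_2)/\Hom_{G_K}(T_1,T_2)$ killed by $p^{c(K,r-1)}$ for all $T_1,T_2$ in $\Cris^r$?
\end{question}

\end{document}
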